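\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{C}_K}
\newcommand{\IK}{\mathcal{I}_K}
\newcommand{\Id}{\mathbf{1}}

\title{Exact rates of convergence and minimal penalties for penalized likelihood context tree estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
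\maketitle

\begin{abstract}
We determine the asymptotic probability of overestimation, constant included, in penalized likelihood context tree estimation. The result holds for non-null processes with summable continuity rate, for every penalizing term, and for candidate trees as deep as half the sample. We also identify the optimal underestimation exponent and give a necessary and sufficient condition on a nondecreasing penalty for strong consistency. For arbitrary stationary ergodic processes the critical penalty per leaf of a complete tree is $\log\log n$. For the order of a Markov chain we find the minimal penalty when no upper bound on the order is imposed, which answers a question of Csisz\'ar and Shields left open by van Handel.
\end{abstract}

\section{Introduction}

In this paper we compute the rate of convergence of penalized likelihood (PL) context tree estimators. Let $A$ be the alphabet and $f(n)$ the penalty per leaf. Under the assumption made on the process by \citet{leonardi}, we show that the probability of overestimating a given context is equivalent to
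\[
\P\bigl[\chi^2_{(|A|-1)^2}>2(|A|-1)f(n)\bigr]
\]
whenever $f(n)\to\infty$ and $f(n)=o(n)$. The maximal depth $d$ of the candidate trees does not appear. We also find the best possible exponent for underestimation and the smallest penalties that give strong consistency.

Context trees go back to \citet{rissanen}, and were studied in statistics by \citet{buhlmann}. \citet{ct} proved strong consistency of the Bayesian Information Criterion (BIC) for $d=o(\log n)$, and \citet{garivier} removed the restriction on the depth for processes of finite memory.

The first rates for PL estimators are due to \citet{leonardi}. Her main theorem gives an exponential bound for underestimation, and the bound $c_3|A|^d\exp[-c_4f(n)(\alpha_0^2/|A|)^d/d]$ for overestimation, where $\alpha_0$ is the infimum of the transition probabilities. The latter is informative only if $d=O(\log f(n))$. \citet{gl} obtained the overestimation bound $e(f(n)\log n+|A|^2)\,n^2e^{-f(n)/|A|^2}$, in which $n^2$ may be replaced by $2|A|^d$. Their bound needs no mixing condition and concerns all contexts at once, but for unrestricted depth it is larger than one for the BIC and for all smaller penalties. Optimal underestimation exponents were found by \citet{fln} for the order of a Markov chain, and by \citet{gb} for hidden Markov models. \citet{leonardi} asked about optimality in the case of context trees.

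For the order $k$ of a Markov chain, \citet{finesso} showed that the penalty $C|A|^k\log\log n$, with $C$ large, is strongly consistent if a bound on the order is known. Without such a bound, consistency was proved for penalties of order $\log n$ by \citet{cs} and \citet{csiszar}, who raised the question of smaller penalties. \citet{vh} reached $C|A|^k\log\log n$ for orders up to a small multiple of $\log n$, and left the unrestricted case open. We settle that case, with the exact constant.

Our proofs have two main steps. The first shows that trees with two or more superfluous splits are negligible. Deviation bounds for a single word, as in \citet{csiszar} and \citet{gl}, are replaced by a joint bound over all the leaves, which pays for the number of trees. The second step computes the probability of one superfluous split. It uses a mixture of likelihood ratios, a device from sequential analysis \citep{ls}; see \citet{woodroofe} for chi-square tail approximations with independent observations. The local limit theorem that this requires is derived from a Stein coupling, in the spirit of \citet{cr} and \citet{brr}.

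Section~2 contains the definitions and the statements, and Section~3 the proofs. In Section~4 we say what remains open. Section~5 is an appendix with auxiliary inequalities and the classical results that we use.

\section{Definitions and results}

Let $A$ be a finite alphabet with $|A|\ge2$, and put
\[
q=|A|-1,\qquad r=q^2 .
\]
The length of a word $u$ is $\ell(u)$ and the empty word is $\lambda$. To \emph{split} $u$ is to replace it by the set $Au=\{bu\colon b\in A\}$. A \emph{tree rooted at $w$} is a set $T$ of words, called leaves, obtained from $\{w\}$ by finitely many splits. The words that were split are its \emph{internal nodes}, and its \emph{height} is the largest length of a leaf. Thus our trees are complete. A tree with $j$ internal nodes has $qj+1$ leaves, and there are at most $4^l$ trees with a given root and $l$ leaves.

Let $\{X_t\colon t\in\mathbb Z\}$ be a stationary ergodic process on $A$. We write $p(u)$ for the probability of the word $u$, and $p(a|u)=p(ua)/p(u)$. The same notation is used for other laws $Q$.

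\begin{definition}
A word $w$ is \emph{sufficient} for a stationary law $Q$ if $Q(uwa)Q(w)=Q(uw)Q(wa)$ for all words $u$ and all $a\in A$. It is a \emph{context} if it is sufficient and none of its proper suffixes is.
\end{definition}

A word with a sufficient suffix is sufficient. Unless another law is named, these notions refer to the process $X_t$. Its context tree $\T_0$, possibly infinite, has as internal nodes the words that are not sufficient. Fix $K\ge1$. Let $\IK$ be the set of these internal nodes of length less than $K$, and $\CK$ the set of contexts of length less than $K$.

\begin{assumption}\label{ass}
The conditional law of $X_0$ given the past has a version $g$ such that
\[
\alpha_0:=\inf_{a,y}g(a|y)>0\qquad\text{and}\qquad\sum_{k\ge0}\beta_k<\infty,
\]
where $\beta_k$ is the supremum of $|g(a|y)-g(a|y')|$ over $a\in A$ and pasts $y,y'$ whose last $k$ symbols agree.
\end{assumption}

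This is Assumption~1 of \citet{leonardi}, whose coefficients $\alpha_k$ satisfy $\beta_k\le1-\alpha_k\le|A|\beta_k$ for $k\ge1$.

A \emph{penalizing term} is a positive function with $f(n)\to\infty$ and $f(n)/n\to0$. The maximal height $d=d(n)$ is any integer sequence such that $d\to\infty$ and $d\le n/2$. We say that time $t$ is \emph{preceded} by $u$ if $X_{t-\ell(u)}^{t-1}=u$. Let $N_n(u,a)$ be the number of times $t\in[d+1,n]$ preceded by $u$ at which $X_t=a$. Put $N_n(u)=\sum_aN_n(u,a)$ and $\hat p_n(a|u)=N_n(u,a)/N_n(u)$. A word is \emph{observed} if $N_n(u)\ge1$, and $|T|_n$ is the number of observed leaves of $T$. Unobserved words contribute zero to all log-likelihoods.

\begin{definition}
Fix $\rho\in[0,\infty]$. The PL estimator $\hat\T_n$ is any minimizer, among trees rooted at $\lambda$ of height at most $d$, of
\[
-\sum_{u\in T}\sum_{a\in A}N_n(u,a)\log\hat p_n(a|u)+\bigl(|T|_n+\rho(|T|-|T|_n)\bigr)f(n),
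\]
with the convention $\infty\cdot0=0$.
\end{definition}

The parameter $\rho$ is the price of an unobserved leaf, and lets us treat the usual conventions together. For $\rho=\infty$ all leaves must be observed, which is the estimator of \citet{leonardi}. For $\rho=1$ all leaves are charged alike. For $\rho=0$ unobserved leaves are disregarded, as in \citet{ct} and \citet{gl}.

The underestimation and overestimation events are
\[
U_n^K=\{\text{some $w\in\IK$ is a leaf of }\hat\T_n\},\qquad
O_n^K=\{\text{some $w\in\CK$ is an internal node of }\hat\T_n\}.
\]
Their union is the event that the trees truncated at level $K$, denoted by $\hat\T_n|_K$ and $\T_0|_K$, differ. If $\T_0$ is finite and $K$ exceeds its height, this is the event $\hat\T_n\ne\T_0$.

For a stationary law $Q$ with entropy rate $h(Q)$, let $\bar D(Q)=-h(Q)-\int\log g\,dQ$ be its divergence rate from the process. Define
\[
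E_K=\inf\{\bar D(Q)\colon Q\text{ is stationary and some $w\in\IK$ is sufficient for }Q\}.
\]
We can now state the main result.

\begin{theorem}\label{main}
Suppose that Assumption~\ref{ass} holds. For any penalizing term, any $\rho\in[0,\infty]$ and any $K$ we have the following.
\begin{enumerate}
\item[\textup{(a)}] Let $\IK\neq\emptyset$. Then $0<E_K<\infty$, and $\P[U_n^K]\le e^{-cn}$ for some $c>0$ and all large $n$. If $\rho<\infty$, then
\[
\P[U_n^K]=\exp\bigl[-(E_K+o(1))(n-d)\bigr].
\]
Any estimator of $\T_0|_K$ that is consistent in probability for all finite order Markov chains with positive transitions has underestimation probability at least $e^{-(E_K+o(1))n}$.
\item[\textup{(b)}] As $n\to\infty$,
\[
\P[O_n^K]=\bigl(|\CK|+o(1)\bigr)\,\frac{(qf(n))^{r/2-1}}{\Gamma(r/2)}\,e^{-qf(n)}.
\]
\end{enumerate}
\end{theorem}

Thus the underestimation exponent is optimal when $\rho<\infty$ and $d=o(n)$. Since $f(n)=o(n)$, the next statement is immediate.

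\begin{corollary}
Under Assumption~\ref{ass}, every penalizing term gives an estimator that is consistent in probability. For the BIC, that is $f(n)=\frac q2\log n$,
\[
\P\bigl[\hat\T_n|_K\ne\T_0|_K\bigr]=\bigl(|\CK|+o(1)\bigr)\frac{(\frac r2\log n)^{r/2-1}}{\Gamma(r/2)}\,n^{-r/2}.
\]
\end{corollary}

Strong consistency requires much less than summability of these probabilities.

\begin{theorem}\label{test}
Suppose that Assumption~\ref{ass} holds and $\CK\ne\emptyset$. Let $f$ be a nondecreasing penalizing term, $\rho\in[0,\infty]$, and $d\le n^\gamma$ for some $\gamma<1$. If
\begin{equation}\label{series}
\sum_n\frac{f(n)^{r/2}}{n}\,e^{-qf(n)}<\infty,
\end{equation}
then almost surely $\hat\T_n|_K=\T_0|_K$ for all large $n$. Otherwise, almost surely $O_n^K$ occurs infinitely often.
\end{theorem}

For example, $qf(n)=\log\log n+a\log\log\log n$ is strongly consistent if and only if $a>1+r/2$. The next theorem describes what happens without Assumption~\ref{ass}.

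\begin{theorem}\label{general}
Let $\rho\ge1$ and let $f$ be a penalizing term.
\begin{enumerate}
\item[\textup{(a)}] For $0<\theta<1$ there is $C=C(\theta,|A|)$ such that, for every stationary ergodic process and all $n\ge3$,
\[
\P[O_n^K]\le C\,|\CK|\,(\log n)^{|A|}\,e^{-\theta qf(n)}.
\]
\item[\textup{(b)}] Let $\liminf f(n)/\log\log n>1$ and $d\le n^\gamma$ for some $\gamma<1$. For every stationary ergodic process, almost surely $O_n^K$ occurs finitely often. The same is true of $U_n^K$ if $\rho<\infty$ or if all words have positive probability.
\item[\textup{(c)}] Let $|A|\ge3$ and $f(n)=c\log\log n$ with $0<c<1$. There is a stationary ergodic process, giving positive probability to all words, such that $\limsup_n\P[\hat\T_n|_2\ne\T_0|_2]>0$.
\end{enumerate}
\end{theorem}

Hence the constant $1$ in (b) cannot be lowered; for $|A|=2$ this follows from Theorem~\ref{test}. Part (c) also shows that Theorem~\ref{main} does not extend to all stationary ergodic processes.

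Finally, let $\mathrm{ML}_k$ be the maximum likelihood of $X_1^n$ among Markov chains of order at most $k$. Let $\hat k_n$ maximize $\log\mathrm{ML}_k-c|A|^k\log\log n$ over all $0\le k<n$, where $c>0$.

\begin{theorem}\label{order}
The estimator $\hat k_n$ converges almost surely to the true order, for every stationary irreducible Markov chain of finite order on $A$, if and only if $c>1/(|A|-1)$.
\end{theorem}

\section{Proof of the theorems}

Throughout we write
\[
m=n-d,\qquad x=qf(n),\qquad \F_t=\sigma(X_s\colon s\le t).
\]
The positive constants $c,C$ do not depend on $n$ and may change from line to line, and $n$ is taken large. Since the process is two-sided, the counts are defined for words of any length.

Let $D$ be the Kullback--Leibler divergence. Replacing a leaf $w$ by a tree $T$ rooted at $w$ increases the log-likelihood by
\[
\Lambda_n(T)=\sum_{u\in T}N_n(u)D\bigl(\hat p_n(\cdot|u)\,\|\,\hat p_n(\cdot|w)\bigr).
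\]
If $w$ is an internal node of $\hat\T_n$ and $T$ is the subtree rooted there, minimality gives
\begin{equation}\label{inner}
\Lambda_n(T)\ge(|T|_n-1)f(n),\quad\text{and}\quad \Lambda_n(T)\ge(|T|-1)f(n)\ \text{ if }\rho\ge1 .
\end{equation}
If $w$ is a leaf of $\hat\T_n$, then every tree $T$ rooted at $w$ of height at most $d$ satisfies
\begin{equation}\label{leaf}
\Lambda_n(T)\le(1+\rho)|T|f(n),\quad\text{and}\quad \Lambda_n(T)\le(|T|-1)f(n)\ \text{ if }|T|_n=|T| .
\end{equation}
For sufficient words put $G_n(u)=N_n(u)D(\hat p_n(\cdot|u)\|p(\cdot|u))$ and $G_n(T)=\sum_{u\in T}G_n(u)$. If the root $w$ is sufficient, then $\Lambda_n(T)=G_n(T)-G_n(w)\le G_n(T)$.

The \emph{stack} of a sufficient word $u$ is the sequence of symbols read at the successive times preceded by $u$. It starts at time $d+1$ unless stated otherwise. Let $G^u(i,j)$ be $j-i$ times the divergence from $p(\cdot|u)$ of the empirical law of its entries $i+1,\dots,j$. Thus $G_n(u)=G^u(i,j)$, where $i$ is the number of entries read up to time $d$ and $j-i=N_n(u)$. For $0<a\le b$ set
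\[
G^u[a,b]=\max\{G^u(i,j)\colon a\le j-i\le b,\ j\le8(j-i)\},
\]
an empty maximum being $0$. Call a set of words \emph{suffix-free} if none is a suffix of another. By Lemma~\ref{stack}, for any finite suffix-free set $S$ of sufficient words and $0<\theta<1$,
\begin{equation}\label{joint}
\P\Bigl[\sum_{u\in S}G^u[a_u,b_u]\ge t\Bigr]\le e^{-\theta t}\prod_{u\in S}C_\theta\bigl(1+\log(b_u/a_u)\bigr).
\end{equation}
Here $C_\theta$ depends only on $\theta$ and $|A|$. Assumption~\ref{ass} is not needed for \eqref{joint}, but it is in force in Sections~\ref{s:many}--\ref{s:test}.

\subsection{Two or more superfluous splits}\label{s:many}

Fix $w\in\CK$. Let $\mathcal B_n(w)$ be the event that $G_n(T)\ge(|T|_n-1)f(n)$ for some tree $T$ rooted at $w$, of height at most $n$ and with at least two internal nodes.

\begin{proposition}\label{many}
For large $n$, $\P[\mathcal B_n(w)]\le e^{-3x/2}$.
\end{proposition}

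The difficulty is that the counts of long words are not concentrated. Using \eqref{joint} with $[a_u,b_u]=[1,n]$ would lose a factor $\log n$ per leaf, which a slowly growing penalty cannot pay for. We show instead that the leaves with an atypical count carry few observations in total.

Put $\bar\alpha=1-\alpha_0$ and $R=\prod_{k\ge0}(1+\beta_k/\alpha_0)$. Then $g\le\bar\alpha$, and multiplying conditional probabilities gives
\begin{equation}\label{quasi}
R^{-1}p(u)\le\P\bigl[X_{t+1}^{t+\ell(u)}=u\,\big|\,\F_t\bigr]\le R\,p(u).
\end{equation}
Let $h=\lfloor\log n/(16\log(1/\alpha_0))\rfloor$ and $L=1+\lceil\log n/\log(1/\bar\alpha)\rceil$. Write $\mu(u)=mp(u)$, and extend $p$, $\mu$ and $N_n$ additively to sets of words.

Let $\Omega_n$ be the event that every word $u$ of length at most $2h$ has $N_n(u)\ge np(u)/4$ and precedes at most $2np(u)$ of the times $1,\dots,n$. These words have $p(u)\ge n^{-1/8}$, so Lemma~\ref{coupling}(b) gives $\P[\Omega_n^c]\le e^{-\sqrt n}$.

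\begin{lemma}\label{rare}
There is $c_0\in(0,1)$ such that, for large $n$, any $v\in A^h$ and any suffix-free set $S$ of words that end with $v$ and have length at most $L$,
\[
\E\,e^{c_0N_n(S)}\le e^{1+\mu(S)},\qquad \E\,e^{-N_n(S)}\le e^{1-c_0\mu(S)}.
\]
\end{lemma}

\begin{proof}
Assume $S\neq\emptyset$ and let $k=\lceil1/p(S)\rceil$. As $p(S)\le\bar\alpha^h$, we have $k\ge2L$. Let $\Sigma_t$ be the number of $j\in[1,k]$ such that a word of $S$ ends at position $t+j$. Given $\F_t$, the probability that $j$ is counted is at most $\bar\alpha^{\min(j,h)}$, because all words of $S$ end with $v$. For $j\ge L$ it lies between $p(S)/R$ and $Rp(S)$, by \eqref{quasi}. Hence, for all $t$,
\[
\frac1{2R}\le\E[\Sigma_t|\F_t]\le\frac1{\alpha_0}+L\bar\alpha^h+2R\le C_0 .
\]
Conditioning successively at the occurrence times, as in Khas'minskii's lemma, gives $\E[\binom{\Sigma_t}{i}|\F_t]\le C_0^i$ for all $i$. Therefore $\E[(1+1/(2C_0))^{\Sigma_t}|\F_t]\le2$. The bounds on the first two moments also give $\P[\Sigma_t\ge1|\F_t]\ge c$, so $\E[e^{-\Sigma_t}|\F_t]\le e^{-c}$ for a smaller $c\le1$. The $m$ counted positions are covered by at most $\mu(S)+1$ consecutive blocks of length $k$, and contain at least $\mu(S)/2-1$ such blocks. Multiplying the conditional bounds proves the lemma.
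\end{proof}

\begin{lemma}\label{deep}
There is $C$ such that, for large $n$ and any $t\ge\log n$, the following holds with probability at least $1-e^{-t}$. For every $v\in A^h$ ending with $w$ and every tree $T$ rooted at $v$,
\[
G_n(T)\le C(|T|_n+t).
\]
\end{lemma}

\begin{proof}
Put $\kappa=2/c_0$. Call a word \emph{high} if $N_n(u)>\kappa\mu(u)$, \emph{low} if $N_n(u)<\mu(u)/\kappa$, and \emph{regular} otherwise. For a fixed tree $T'$ rooted at $v$, of height at most $L$, define
\[
\Xi(T')=\sum_{u\in T'\text{ high}}N_n(u)+\sum_{u\in T'\text{ low}}\mu(u)+\sum_{u\in T'}G^u[\mu(u)/\kappa,\kappa\mu(u)].
\]
For $S\subset T'$ and $s>0$, Lemma~\ref{rare} gives
\[
\P[N_n(S)>\max(s,\kappa\mu(S))]\le e^{1-c_0s/2},\qquad
\P[N_n(S)<\mu(S)/\kappa]\le e^{1-c_0\mu(S)/2}.
\]
By a union bound over $S$, each of the first two sums in $\Xi(T')$ exceeds $s$ with probability at most $2^{|T'|}e^{1-c_0s/2}$. With \eqref{joint} for the third sum we obtain $\P[\Xi(T')>s]\le C^{|T'|}e^{-cs}$. There are at most $n\le e^t$ roots $v$, and at most $4^l$ trees with $l$ leaves for each. So for a large constant $C_1$, with probability at least $1-e^{-t}$,
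\begin{equation}\label{xi}
\Xi(T')\le C_1(|T'|+t)\quad\text{for all such $v$ and $T'$.}
\end{equation}

Assume \eqref{xi}, and put $C_2=2C_1R/\alpha_0$. For large $n$ we have $\mu(v)\ge C_2$. Given any $T$ rooted at $v$, let $T'$ be obtained by cutting each branch at its first node with $\mu(u)<C_2$, if there is one. The internal nodes of $T'$ have $\mu\ge C_2\ge1$. Hence $T'$ has height at most $L$, and by \eqref{quasi} its leaves have $\mu(u)\ge C_2\alpha_0/R=2C_1$. Unobserved leaves are low, so by \eqref{xi} there are at most $(|T'|+t)/2$ of them. Thus
\[
|T'|\le2|T'|_n+t\le2|T|_n+t .
\]
The leaves of $T$ that end with a given $u\in T'$ contribute at most $N_n(u)\log(1/\alpha_0)$ to $G_n(T)$. We use this bound when $u$ is high, low, or regular with $\mu(u)<C_2$. In the remaining case $u$ is a regular leaf of $T$, and contributes at most $G^u[\mu(u)/\kappa,\kappa\mu(u)]$. Altogether $G_n(T)\le C(\Xi(T')+|T'|)\le C(|T|_n+t)$.
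\end{proof}

\begin{proof}[Proof of Proposition~\ref{many}]
Let $t\ge\log n$ with $t=o(f(n)\log n)$. We claim that, on the intersection of $\Omega_n$ with the event of Lemma~\ref{deep}, $\mathcal B_n(w)$ implies
\begin{equation}\label{short}
G_n(T)\ge jx\ \text{ for a tree $T$ rooted at $w$, of height $\le2h$, with $j\ge2$ internal nodes.}
\end{equation}
Take a tree realizing $\mathcal B_n(w)$, and suppose that its subtree $T_v$ at some $v\in A^h$ has height greater than $2h$. All words of length at most $2h$ are observed, so $|T_v|_n\ge h+1$. Then Lemma~\ref{deep} gives $G_n(T_v)\le(|T_v|_n-1)f(n)$. Replacing $T_v$ by $\{v\}$ therefore preserves the inequality defining $\mathcal B_n(w)$, and leaves at least $h-K\ge2$ internal nodes. After all such replacements every leaf is observed, and \eqref{short} follows.

Suppose that $x\le\log^2n$, and take $t=2\log n+2x$. On $\Omega_n$ we have $G_n(u)\le G^u[np(u)/4,2np(u)]$ for $\ell(u)\le2h$. By \eqref{joint},
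\[
\P[\mathcal B_n(w)]\le e^{-\sqrt n}+e^{-t}+\sum_{j\ge2}C^je^{-0.9jx}\le e^{-3x/2}.
\]

Suppose now that $x>\log^2n$. Except with probability $e^{-cn}$, all words of length $K+1$ are observed, and then a tree realizing $\mathcal B_n(w)$ has $l\ge2q+1$ observed leaves. Describe the $k$th of them by its length $\ell_k$ and the first time $t_k>d$ that it precedes. There are at most $n^{2l}$ descriptions. For a fixed description, let $I_k$ be the set of times $s\ge t_k$ that are preceded by both $w$ and $X_{t_k-\ell_k}^{t_k-1}$ and do not belong to $I_1\cup\dots\cup I_{k-1}$. These sets are disjoint and predictable. For the correct description, $I_k\cap[d+1,n]$ is the set of counted times of the $k$th leaf. Lemma~\ref{stack}, with all intervals equal to $[1,n]$, gives
\[
\P[\mathcal B_n(w)]\le e^{-cn}+\sum_{l\ge2q+1}(Cn^2\log n)^le^{-0.9(l-1)f(n)}\le e^{-3x/2}.\qedhere
\]
\end{proof}

\subsection{One superfluous split}\label{s:one}

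Fix $w\in\CK$, and write $\Lambda=\Lambda_n(Aw)$ and $H=G_n(w)$.

\begin{proposition}\label{one}
Both $\P[\Lambda>x]$ and $\P[\Lambda\ge x]$ are equivalent to $x^{r/2-1}e^{-x}/\Gamma(r/2)$.
\end{proposition}

Shift time so that the counts run over $1,\dots,m$. Put $\nu=p(\cdot|w)$, $p_b=p(bw)$ and $\delta=\sqrt{x/m}$, so that $\delta\to0$. Let $\HH$ be the space of arrays $y=(y_b(a))_{a,b\in A}$ with $\sum_ay_b(a)=0$ for all $b$. We give it the inner product
\[
\langle y,y'\rangle=\sum_{a,b}p_b\,y_b(a)y'_b(a)/\nu(a)
\]
and the associated Lebesgue measure. The arrays that do not depend on $b$ form a subspace $\HH^\parallel$ of dimension $q$, whose orthogonal complement $\HH^\perp$ has dimension $r$. Write $y=y^\parallel+y^\perp$ accordingly. The counts are encoded by $Z=(Y,V)\in\HH\times\mathbb R^A$, where
\[
Y_b(a)=\frac{N_n(bw,a)-N_n(bw)\nu(a)}{p_b\sqrt m},\qquad V_b=\frac{N_n(bw)-mp_b}{p_b\sqrt m}.
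\]
We have $\Lambda=m\phi(Z/\sqrt m)$ for a function $\phi$ that does not depend on $n$ and is smooth near $0$. Expanding the divergences gives $\phi(y,v)=|y^\perp|^2/2+O(|(y,v)|^3)$. Also $\hat p_n(\cdot|w)-\nu=\sqrt m\sum_bp_bY_b/N_n(w)$, and each row of $Y^\parallel$ equals $\sum_bp_bY_b/p(w)$. So, for $|Z|=O(\sqrt x)$ and with derivatives taken in $Z$,
\begin{equation}\label{taylor}
\begin{gathered}
\Lambda=\tfrac12|Y^\perp|^2+O(\delta x),\qquad \nabla\Lambda=(Y^\perp,0)+O(\delta\sqrt x),\qquad\nabla^2\Lambda=O(1),\\
H=\tfrac12(1+O(\delta))|Y^\parallel|^2 .
\end{gathered}
\end{equation}

For $z\in\HH$ with $|z|\le3\sqrt x$, let $\P_z$ be the law obtained from $\P$ by drawing $X_t$ from $\nu+z_b/\sqrt m$ whenever $t\in[1,m]$ is preceded by $bw$. Lemma~\ref{coupling} applies to these laws with uniform constants. Let
\[
\DD=\{z\in\HH\colon \sqrt x\le|z^\perp|\le2\sqrt x,\ |z^\parallel|\le\sqrt x\}.
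\]
The next lemma says that, after integration over $z$, the law of $(\Lambda-x,Y^\parallel)$ is asymptotically flat.

\begin{lemma}\label{flat}
Let $\psi$ on $\mathbb R$ and $\chi$ on $\HH^\parallel$ be smooth positive functions, equal to $e^{-|\cdot|/2}$ and $e^{-|\cdot|}$ respectively outside compact sets. Then
\[
\int_{\DD}\E_z\bigl[\psi(\Lambda-x)\chi(Y^\parallel)\bigr]\,dz\ \sim\ a_n\int\psi\int\chi,\qquad a_n=\frac{2\pi^{r/2}}{\Gamma(r/2)}(2x)^{r/2-1}.
\]
\end{lemma}

\begin{proof}
All estimates below are uniform in $z$.

\emph{Step 1: coordinates.} Define $\sigma_t\in\HH$ by
\[
(\sigma_t)_b(a)=p_b^{-1}\,\Id\{t\text{ is preceded by }bw\}\bigl(\Id\{X_t=a\}-\nu(a)-z_b(a)/\sqrt m\bigr),
\]
and put $\xi=m^{-1/2}\sum_{t=1}^m\sigma_t$. Under $\P_z$ the $\sigma_t$ are bounded martingale differences, and
\begin{equation}\label{Yxi}
Y_b=\xi_b+z_b(1+V_b/\sqrt m).
\end{equation}
By Lemma~\ref{coupling}(b), $\zeta=Z-\E_zZ$ satisfies $\P_z[|\zeta|>v]\le Ce^{-cv^2}$. The derivative of $\E_zV$ in $z$ is the covariance of $V$ with the score, which is a martingale sum of bounded variance. This derivative is therefore bounded, and $\E_zV=O(\sqrt x)$ because $\E_0V=0$. By \eqref{Yxi}, $\E_zY=z+O(\delta\sqrt x)$, its derivative is $I+O(\delta)$, and $Y-\E_zY=\xi+O(\delta|\zeta|)$.

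The predictable covariance of $\xi$ is $I+O(\delta+|V|/\sqrt m)$. So $\xi$ has covariance $I+O(\delta)$, and by the martingale central limit theorem it converges to a standard Gaussian vector along any sequence $z=z_n$.

Write $z\in\DD$ as $s\omega+z^\parallel$, with $s>0$ and $\omega$ a unit vector of $\HH^\perp$. Set
\[
\bar\Lambda=\Lambda(\E_zZ),\qquad y=\sqrt{2\bar\Lambda}-\sqrt{2x},\qquad\eta=\E_zY^\parallel .
\]
Fix $\omega$. By \eqref{taylor}, $(y,\eta)=(s-\sqrt{2x},z^\parallel)+O(\delta\sqrt x)$, and the map $(s,z^\parallel)\mapsto(y,\eta)$ has derivative $I+O(\delta)$ on its convex domain. It is thus a diffeomorphism onto its image, and the image contains the ball of radius $c\sqrt x$ about the origin.

\emph{Step 2: integration by parts.} Expand $\Lambda$ to first order at $\E_zZ$, and multiply the remainder by a fixed smooth cutoff function of $\zeta/x^{1/4}$. This gives a function $\tilde\Lambda$ of $Z$ that equals $\Lambda$ for $|\zeta|\le x^{1/4}$ and satisfies, on the whole space,
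\[
\nabla\tilde\Lambda=(s\omega,0)+o(\sqrt x),\qquad\nabla^2\tilde\Lambda=O(1).
\]
Since $\P_z[\Lambda\ne\tilde\Lambda]\le Ce^{-c\sqrt x}$ and the volume of $\DD$ is polynomial in $x$, it suffices to prove the lemma for $\tilde\Lambda$.

Let $\Psi(v)=\int_{-\infty}^v\psi$ if $y\le0$, and $\Psi(v)=-\int_v^\infty\psi$ if $y>0$. Below, $\psi$ and $\Psi$ are evaluated at $\tilde\Lambda-x$, and $\chi$ at $Y^\parallel$. Put
\[
F(Z)=\Psi\chi,\qquad W_t=\langle\omega,\sigma_t\rangle,\qquad W=\langle\omega,\xi\rangle .
\]
Construct a path $X^{(t)}$ by copying $X$ before time $t$, redrawing the symbol at $t$ independently from its conditional law, and continuing with the coupling of Lemma~\ref{coupling}(a). Given $\F_{t-1}$, this path is independent of $X_t$. Hence $\E_z[W_tF(Z^{(t)})]=0$, where the superscript denotes quantities computed from $X^{(t)}$. With $\Delta_t=Z-Z^{(t)}$ we obtain
\begin{equation}\label{stein}
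\E_z[WF(Z)]=m^{-1/2}\sum_{t=1}^m\E_z\bigl[W_t\bigl(F(Z)-F(Z-\Delta_t)\bigr)\bigr].
\end{equation}
Here $|\Delta_t|\le CJ_t/\sqrt m$, where $J_t$ is independent of $X$ and has a fixed geometric law.

We have $|\nabla^2F|\le C(x\psi+|\Psi|)\chi$. The logarithms of $\psi$, $|\Psi|$ and $\chi$ are Lipschitz functions of their arguments. So this bound changes by a factor at most $e^{C\delta J_t}$ along the segment from $Z$ to $Z-\Delta_t$. As $\E[J_t^2e^{C\delta J_t}]$ is bounded, Taylor's formula in \eqref{stein} gives
\begin{equation}\label{stein2}
\E_z[WF]=\E_z\langle\nabla F,M\rangle+O(m^{-1/2})\,\E_z[(x\psi+|\Psi|)\chi],
\end{equation}
where $M=m^{-1/2}\sum_tW_t\,\E_z[\Delta_t|X]$ is bounded by a constant.

By \eqref{Yxi}, and since $\E_z[\sigma_t^{(t)}|X]=0$, the $\HH$-component of $M$ is
\[
\frac1m\sum_{t=1}^mW_t\sigma_t+\frac1m\sum_{k=1}^mR_k+O(\delta),\qquad
R_k=\sum_{1\le t<k}W_t\,\E_z[\sigma_k-\sigma_k^{(t)}|X].
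\]
The first average has mean $\E_z[W\xi]=\omega+O(\delta)$. By Lemma~\ref{coupling}(a), $R_k$ is $\F_k$-measurable and has mean zero given $\F_{k-1}$. It is also bounded. Indeed, $\sigma_k\ne\sigma^{(t)}_k$ requires the set $t+\mathcal Z$ of that lemma to meet $[k-K,k]$, and the probabilities of these events sum over $t$ to at most $(K+1)\E|\mathcal Z|$.

Apply Lemma~\ref{coupling}(b) to the first average and Azuma's inequality to the second. Except with probability $Ce^{-cx}$, the $\HH$-component of $M$ is $\omega+O(\delta)$. The gradient of $\chi$ is orthogonal to $\omega$, so in that case $\langle\nabla F,M\rangle=(1+o(1))s\psi\chi+O(\delta)|\Psi|\chi$. In all cases $|\langle\nabla F,M\rangle|\le C\sqrt x$. Thus \eqref{stein2} becomes
\begin{equation}\label{local}
(1+o(1))\,s\,\E_z[\psi\chi]=\E_z[W\Psi\chi]+o(1)\,\E_z[|\Psi|\chi]+O(e^{-cx}).
\end{equation}

\emph{Step 3: integration in $z$.} We have $\bar\Lambda-x=y(\sqrt{2\bar\Lambda}+\sqrt{2x})/2$ and $|\tilde\Lambda-\bar\Lambda|\le C\sqrt x|\zeta|$. Also $|\Psi(v)|\le Ce^{v/\sqrt x}$ if $y\le0$, and $|\Psi(v)|\le Ce^{-v/\sqrt x}$ if $y>0$. Hence $|\Psi|\chi\le Ce^{-c|y|-|\eta|+C|\zeta|}$, and the two expectations on the right of \eqref{local} are at most $Ce^{-c|y|-|\eta|}$ in absolute value.

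Now fix $(\omega,y,\eta)$ and let $n\to\infty$. Then $s\sim\sqrt{2x}$. Moreover $(\tilde\Lambda-x)/\sqrt{2x}-(y+W)$ and $Y^\parallel-(\eta+\xi^\parallel)$ tend to zero in probability. For a standard normal variable $W_0$, with density $\varphi$,
\[
\E[W_0;W_0>-y]=-\E[W_0;W_0<-y]=\varphi(y).
\]
So for either sign of $y$,
\[
\E_z[W\Psi\chi]\to\varphi(y)\,\E[\chi(\eta+\xi_0)]\int\psi ,
\]
where $\xi_0$ is standard Gaussian in $\HH^\parallel$. The integral of this limit over $(y,\eta)$ is $\int\psi\int\chi$. Finally $dz=(1+o(1))s^{r-1}\,d\omega\,dy\,d\eta$, and the unit sphere of $\HH^\perp$ has measure $2\pi^{r/2}/\Gamma(r/2)$. The last term in \eqref{local} has a negligible integral, and dominated convergence applied to the others completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{one}]
Choose $C_3$ so that $\P_z[|Z|>C_3\sqrt x]\le e^{-2x}$ for all $|z|\le3\sqrt x$, and let
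\[
\mathcal E=\{\Lambda>x,\ \Lambda+H\le1.1x,\ |Z|\le C_3\sqrt x\}.
\]
We have $\Lambda+H=G_n(Aw)$, and $N_n(bw)\in[mp_b/2,2mp_b]$ when $|Z|\le C_3\sqrt x$. So \eqref{joint} gives $\P[\Lambda>x]=\P[\mathcal E]+O(e^{-1.05x})$.

Let $\hat z_b=\sqrt m(\hat p_n(\cdot|bw)-\nu)$. On $\mathcal E$, for $z\in\DD$,
\[
\log\frac{d\P_z}{d\P}=\Lambda+H-\sum_bN_n(bw)D\Bigl(\hat p_n(\cdot|bw)\,\Big\|\,\nu+\frac{z_b}{\sqrt m}\Bigr)
=\Lambda+H-\frac{1+O(\delta)}2|z-\hat z|^2 .
\]
On $\mathcal E$ we also have $\hat z=Y+o(\sqrt x)$, so by \eqref{taylor} the point $\hat z$ is at distance at least $c\sqrt x$ from the complement of $\DD$. Hence $\int_\DD(d\P_z/d\P)\,dz\sim(2\pi)^{(r+q)/2}e^{\Lambda+H}$ uniformly on $\mathcal E$. By Fubini's theorem,
\begin{equation}\label{mix}
\P[\mathcal E]\sim(2\pi)^{-(r+q)/2}e^{-x}\int_\DD\E_z\bigl[\Id_{\mathcal E}\,e^{-(\Lambda-x)-H}\bigr]\,dz .
\end{equation}

Consider the measures $a_n^{-1}\int_\DD\P_z[(\Lambda-x,Y^\parallel)\in\cdot\,]\,dz$. Every smooth compactly supported function on $\mathbb R$, or on $\HH^\parallel$, is a difference of two functions allowed in Lemma~\ref{flat}. So these measures converge vaguely to Lebesgue measure $dv\,d\eta$, and their integrals of $e^{-|v|/2-|\eta|}$ stay bounded.

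Fix $\varepsilon\in(0,1)$. By \eqref{taylor}, the integrand in \eqref{mix} is at most $\Id\{v\ge0\}e^{-v-(1-\varepsilon)|\eta|^2/2}$, evaluated at $(v,\eta)=(\Lambda-x,Y^\parallel)$. If $(v,\eta)$ lies in a fixed compact set, it is at least $\Id\{v>0\}e^{-v-(1+\varepsilon)|\eta|^2/2}$, except on the negligible event $|Z|>C_3\sqrt x$. It follows that the integral in \eqref{mix} is equivalent to $(2\pi)^{q/2}a_n$. This gives the result for $\P[\Lambda>x]$, and the same bounds apply with $\Lambda\ge x$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s:main}

For $w\in\IK$, $k\ge K$ and a law $Q$ on $A^{k+1}$, let $T_k$ be the set of words of length $k$ ending with $w$, and
\[
\Phi_k(Q)=\sum_{u\in T_k,\,a\in A}Q(ua)\log\frac{Q(a|u)}{Q(a|w)},\qquad
D_k(Q)=\sum_{u\in A^k,\,a\in A}Q(ua)\log\frac{Q(a|u)}{p(a|u)} .
\]
Both functions are continuous. With $\hat Q_n(ua)=N_n(u,a)/m$ we have $\Lambda_n(T_k)=m\Phi_k(\hat Q_n)$. As $w$ is not sufficient, $\Phi_k(p)>0$ for some $k$. By Lemma~\ref{coupling}(b), except with probability $e^{-cn}$, all words of $T_k$ are observed and $\Phi_k(\hat Q_n)\ge\Phi_k(p)/2$. Then \eqref{leaf} shows that $w$ is not a leaf of $\hat\T_n$. Thus $\P[U_n^K]\le e^{-cn}$.

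We next prove (b). Suppose that $U_n^K$ does not occur and that all words of length $K$ are observed; this fails with probability at most $e^{-cn}$. Every $w\in\CK$ is then a leaf or an internal node of $\hat\T_n$, and by \eqref{inner} and \eqref{leaf},
\begin{equation}\label{sandwich}
\bigcup_{w\in\CK}\{\Lambda_n(Aw)>x\}\ \subset\ O_n^K\ \subset\ \bigcup_{w\in\CK}\bigl(\{\Lambda_n(Aw)\ge x\}\cup\mathcal B_n(w)\bigr).
\end{equation}
For distinct $w,w'\in\CK$ the set $Aw\cup Aw'$ is suffix-free. By \eqref{joint} and concentration of its counts, $\P[G_n(Aw\cup Aw')\ge2x]\le Ce^{-1.8x}+e^{-cn}$. This bounds the pairwise intersections on the left of \eqref{sandwich}. Part (b) now follows from Propositions~\ref{many} and \ref{one} and Bonferroni's inequality.

We return to (a). Put $\varepsilon_k=\log(1+\beta_k/\alpha_0)$, so that $|\log g(a|y)-\log p(a|u)|\le\varepsilon_k$ when the past $y$ ends with $u\in A^k$. For stationary $Q$ this gives $D_k(Q)\le\bar D(Q)+\varepsilon_k$. If $Q$ is Markov of order $k$, it gives $|D_k(Q)-\bar D(Q)|\le\varepsilon_k$.

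\emph{Upper bound.} Let $\rho<\infty$ and fix $k\ge K$. Given the $k$ initial symbols, the number of sequences with $\hat Q_n=Q$ is at most $\prod_{u,a}Q(a|u)^{-mQ(ua)}$. Hence $\P[\hat Q_n=Q]\le e^{-m(D_k(Q)-\varepsilon_k)}$, and $\hat Q_n$ takes polynomially many values. If $w$ is a leaf of $\hat\T_n$, then $\Phi_k(\hat Q_n)=O(f(n)/m)$ by \eqref{leaf}. A limit point $Q$ of such values has equal initial and final marginals on $A^k$, and $\Phi_k(Q)=0$. So it extends to a stationary Markov chain of order $k$ for which $w$ is sufficient, and $D_k(Q)\ge E_K-\varepsilon_k$. By compactness, $\limsup m^{-1}\log\P[U_n^K]\le-E_K+2\varepsilon_k$. Now let $k\to\infty$.

\emph{Reduction to positive chains.} We show that the infimum defining $E_K$ may be taken over Markov chains with positive transitions. Let $w\in\IK$ be sufficient for $Q$, and let $k\ge K$. The chain of order $k$ with the same marginal on $A^{k+1}$ is a mixture of irreducible chains on disjoint classes of states in $A^k$. One of them, $Q_1$, has $D_k(Q_1)\le D_k(Q)$. All its states ending with $w$ have the same transition law $\nu'$; if there are none, let $\nu'$ be uniform. At states outside the class of $Q_1$, use $\nu'$ if the state ends with $w$, and the uniform law otherwise.

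The class of $Q_1$ is then accessible from every state. This is clear if $\nu'$ is uniform. Otherwise, spell $w$ until reaching either the class or a state ending with $w$. In the second case, copy $k$ steps of a path of $Q_1$ issued from a state ending with $w$; each step is possible until the class is entered. So the extended chain has a unique stationary law. Mixing its transitions with the uniform law, with weight tending to zero, gives positive chains $Q'$ for which $w$ is sufficient and $D_k(Q')\to D_k(Q_1)$. Hence $\limsup\bar D(Q')\le\bar D(Q)+2\varepsilon_k$, as required.

\emph{Lower bound.} We use Stein's lemma, as in \citet{fln}. Let $Q'$ be a positive chain for which a word of $\IK$ is sufficient. Then $Q'$ has a context $w'\in\IK$. By the ergodic theorem, an event that depends on $l$ consecutive symbols and has $Q'$-probability tending to one has $\P$-probability at least $e^{-l(\bar D(Q')+o(1))}$. An estimator consistent under $Q'$ has $w'$ as a leaf with $Q'$-probability tending to one. This proves the last assertion of (a).

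For the PL estimator, put $l=\lceil\sqrt m\,\rceil$ and consider the following event: no word of length $l$ is counted twice, and $\Lambda_n(T)<(|T|_n-1)f(n)$ for every tree $T\ne\{w'\}$ rooted at $w'$ of height at most $l$. It depends on $m+l$ symbols. Under $Q'$, the first condition fails with probability at most $m^2e^{-cl}$, and the second with probability $o(1)$, by Propositions~\ref{many} and \ref{one} applied to $Q'$. On this event, cutting a tree at level $l$ changes neither $\Lambda_n(T)$ nor $|T|_n$. So by \eqref{inner} the word $w'$ is not an internal node of $\hat\T_n$, and $U_n^K$ occurs. We conclude that $\liminf m^{-1}\log\P[U_n^K]\ge-E_K$.

Together with $\P[U_n^K]\le e^{-cn}$, this gives $E_K>0$. Taking $Q$ i.i.d.\ shows that $E_K<\infty$.\qed

\subsection{Proof of Theorem~\ref{test}}\label{s:test}

Here stacks start at time $1$. By the Borel--Cantelli lemma, almost surely $U_n^K$ fails and \eqref{sandwich} holds for all large $n$. Fix $w\in\CK$ and use the notation of Section~\ref{s:one}. By Lemma~\ref{coupling}(b), almost surely $|Z|=O(\log n)$, so $\Lambda_n(Aw)=|Y^\perp|^2/2+o(1)$.

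Let $S^b_l$ be the vector of symbol counts of the first $l$ entries of the stack of $bw$, minus $l\nu$. By Lemma~\ref{stack} these are independent random walks. We have $Y_b=(S^b_j-S^b_i)/(p_b\sqrt m)$, where $i\le n^\gamma$ and $j=np_b+O(n^\gamma+\sqrt n\log n)$. By Theorem~\ref{classic}(b) we may approximate the walks by independent Brownian motions $B^b$. Then $B(t)=(B^b(p_bt)/p_b)_{b\in A}$ is a standard Brownian motion in $\HH$.

Almost surely, Brownian increments over subintervals of $[0,2n]$ of length at most $n^{a}$, where $0\le a\le1$ is fixed, are $O(n^{a/2}\log n)$. It follows that $Y=B(n)/\sqrt n+O(n^{-c})$, and
\[
\Lambda_n(Aw)=\frac{|B^\perp(t)|^2}{2t}+o(1)\quad\text{uniformly for }t\in[n,n+1].
\]
Apply Theorem~\ref{classic}(c) to the linear interpolations of $\sqrt{2qf(n)\pm1}$. If \eqref{series} holds, then $\Lambda_n(Aw)<x$ eventually. If it fails, then $\Lambda_n(Aw)>x$ infinitely often, which proves the second assertion.

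It remains to exclude $\mathcal B_n(w)$ under \eqref{series}. Since $f$ is nondecreasing, \eqref{series} implies $e^{-qf(n)}\le C/\log n$. Take $t=2\log n$ in Lemma~\ref{deep}. Then almost surely, for large $n$, $\Omega_n$ holds and $\mathcal B_n(w)$ implies \eqref{short}. Let $N$ be a power of $2$ and $N\le n\le2N$. On $\Omega_n$ we have $G_n(u)\le G^u[Np(u)/4,4Np(u)]$ for $\ell(u)\le2h$, and this bound does not depend on $n$. By \eqref{joint}, the probability that $\Omega_n$ and \eqref{short} both hold for some $n\in[N,2N]$ is at most
\[
\sum_{j\ge2}C^je^{-0.9jqf(N)}\le C(\log N)^{-1.8}.
\]
This is summable over the powers of $2$.\qed

\subsection{Proof of Theorem~\ref{general}}

Fix $w\in\CK$. By \eqref{inner}, if $w$ is an internal node of $\hat\T_n$, then $G_n(T)\ge jx$ for a tree $T$ rooted at $w$ with $j\ge1$ internal nodes. By \eqref{joint} with the intervals $[1,n]$, the probability that this happens with $j\ge j_0$ is at most
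\begin{equation}\label{crude}
\sum_{j\ge j_0}(C\log n)^{qj+1}e^{-\theta jqf(n)},\qquad C=C(\theta,|A|).
\end{equation}
Take $j_0=1$. If the ratio of this geometric series is at most $1/2$, the sum is at most twice the first term. Otherwise twice the first term exceeds $1$. This proves (a).

In (b), the assertion on $U_n^K$ follows from \eqref{leaf}, since $\Phi_k(\hat Q_n)\to\Phi_k(p)$ almost surely. For $O_n^K$, choose $\theta<1$ and $\varepsilon>0$ such that $\theta f(n)\ge(1+2\varepsilon)\log\log n$ for large $n$. Then \eqref{crude} is at most $C(\log n)^{1-\varepsilon j_0}$. Let $N$ run over the powers of $2$, let $N\le n\le2N$, and put $h'=\lfloor(1-\gamma)\log N/(2\log|A|)\rfloor$. We treat three families of trees.

First, trees of height greater than $h'$ have $j\ge h'-K$. Their total probability is at most $n^{-2}$ for large $n$, by \eqref{crude}.

For the other two families, stacks start at time $1$. The second family consists of the finitely many trees with $j<3/\varepsilon$. Their leaves with $p(u)=0$ contribute nothing. By the ergodic theorem, eventually $G_n(u)\le G^u[Np(u)/2,4Np(u)]$ for the other leaves. Then \eqref{joint} gives the summable bound $C(\log N)^{-1-2\varepsilon}$ for the whole range $N\le n\le2N$.

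The third family has height at most $h'$ and $j\ge3/\varepsilon$. Fix a word $u$. Cut the positive times into blocks of length $l=\lceil(2N)^\gamma\rceil$, and let $\Sigma_0,\Sigma_1,\dots$ count the times preceded by $u$ in each block. Put $k=\lfloor N/l\rfloor-1$, and call $i$ \emph{heavy} if $\Sigma_i>\Sigma_{i+1}+\dots+\Sigma_{i+k}$. Among $k$ consecutive indices, the heavy ones, read from right to left, have counts at least $1,2,4,\dots$. So there are at most $1+\log_2l$ of them. By stationarity, $0$ is heavy with probability at most $(1+\log_2l)/k$. Summed over the words of length at most $h'$, this is $O(N^{-c})$.

If $0$ is not heavy, at most $N_n(u)$ entries of the stack are read up to time $d$. Hence $G_n(u)\le G^u[1,2N]$ for all $n\in[N,2N]$. The computation \eqref{crude} now bounds the probability for the whole range by $C(\log N)^{-2}$. The Borel--Cantelli lemma gives (b).

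To prove (c) we build a process that stops visiting a word as soon as the symbols following it look atypical. Let $\{0,1,2\}\subset A$, fix $c'\in(c,1)$, and let $\nu$ be a positive law on $A$ with $\nu(1)=1/2$. We impose one rule: after every $0$, the next symbol is drawn independently from $\nu$.

An \emph{attempt} at a word $u$ ending with $0$ consists in writing $2u$ letter by letter, subject to this rule. We stop when the word is complete, which is a success, or when a drawn symbol is not the intended one. In both cases we go on drawing until the last symbol is nonzero.

For $i\ge1$, let $T^i$ be the tree rooted at $0$ with \emph{main leaves} $u1^{4^i}0$, $u\in A^{2i}$, and \emph{side leaves} $b1^l0$, where $b\ne1$ and $0\le l<4^i$. Since $|A|\ge3$, we have $|T^i|\sim|A|^{2i}$. Given an integer $n_i$, a \emph{burst of type $i$} treats the leaves of $T^i$ in turn. It attempts each side leaf until one success. It attempts each main leaf until the empirical law $\hat\nu_l$ of the symbols following its $l$ successes satisfies
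\begin{equation}\label{stop}
lD(\hat\nu_l\|\nu)\ge c'\log\log n_i ,
\end{equation}
or until $l=\lfloor\sqrt{n_i}\rfloor$. The burst is \emph{good} if \eqref{stop} is reached for all main leaves. Its mean length is at most $C_i\sqrt{n_i}$, with $C_i$ independent of $n_i$. By Pinsker's inequality, $lD(\hat\nu_l\|\nu)\ge S_l^2/(2l)$ for the simple random walk $S_l=l(2\hat\nu_l(1)-1)$. So by Theorem~\ref{classic}(d), for fixed $i$, the burst is good with probability tending to one as $n_i\to\infty$.

Concatenate independent blocks, each of which is a burst of type $i$ with probability $1/n_i$, and the single letter $2$ with the remaining probability. Choose the $n_i$ so large and so rapidly increasing that:
\begin{itemize}
\item the mean block length $\bar\ell$ is finite, and the letter $2$ has frequency above $1/2$;
\item $n_i\sum_{j>i}1/n_j\to0$, and $d(n_i)$ exceeds the height of $T^i$;
\item a burst of any type is good with probability at least $1/2$.
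\end{itemize}
The stationary version of this regenerative process is ergodic and gives positive probability to all words. The word $0$ is sufficient. The process is not i.i.d., because $\nu(2)<1/2<p(2)$. Thus $0$ is a context.

Let $n=n_i$, and consider the $n$ blocks after the one containing time $1$. With probability bounded away from zero, exactly one of them has type at least $i$, and it is a good burst of type $i$ with index between $0.6n/\bar\ell$ and $0.8n/\bar\ell$. With probability tending to one, the blocks with these indices lie in $(n/2,n)$, and the block containing time $1$ is not of type at least $i$.

On the intersection of these events, the word $1^{4^i}0$ occurs in the sample only in the successful attempts at main leaves of that burst, since all other runs of ones are shorter. So all leaves of $T^i$ are observed, and $G_n(T^i)\ge c'|A|^{2i}\log\log n$. Also $G_n(0)\le3\log\log n$ with probability tending to one, by \eqref{joint}. For large $i$ we obtain $\Lambda_n(T^i)>|T^i|f(n)$. By \eqref{leaf}, the context $0$ is then not a leaf of $\hat\T_n$.\qed

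\subsection{Proof of Theorem~\ref{order}}

Let $c\le1/q$ and take an i.i.d.\ process with positive marginal. Then $\log\mathrm{ML}_1-\log\mathrm{ML}_0\ge\Lambda_n(A)$, computed with $d=1$. The Brownian approximation of Section~\ref{s:test} does not use $d\to\infty$, and the series in \eqref{series} diverges for $f(n)=c\log\log n$. So order $1$ is preferred to order $0$ infinitely often.

Now let $c>1/q$ and let $k_0$ be the true order. Orders $k<k_0$ are eventually excluded, because by the ergodic theorem $n^{-1}\log(\mathrm{ML}_{k_0}/\mathrm{ML}_k)$ has a positive limit. Let $N$ be a large power of $2$ and $N\le n\le2N$. Orders $k>\log_2(2N)$ are excluded, because their extra penalty exceeds $n\log|A|\ge-\log\mathrm{ML}_{k_0}$. For $k_0<k\le\log_2(2N)$, start counts and stacks at time $k+1$. Bounding $\mathrm{ML}_{k_0}$ below by means of the true transitions gives
\[
\log\mathrm{ML}_k-\log\mathrm{ML}_{k_0}\le G_n(A^k)+Ck .
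\]

Let $u\in A^k$ have positive probability, and put $\mu=Np(u)$. We claim that $\operatorname{Var}N_N(u)\le Ck\mu$. The covariance of occurrences of $u$ at lag $j\le k$ is at most $p(u)$. For $j>k$ it is $p(u)^2(\Pi^{j-k+k_0}(v,v')/p(v')-1)$, where $\Pi$ is the transition matrix on words of length $k_0$, and $v,v'$ are the last and first $k_0$ symbols of $u$. The partial sums of $\Pi^j(v,v')-p(v')$ are bounded for any finite irreducible chain, periodic or not. This proves the claim.

Put $M=(\log N)^6$. Call $u$ \emph{bad} if $N_{2N}(u)>M\mu$, or if $\mu>M$ and $N_N(u)<\mu/2$. By the inequalities of Markov and Chebyshev, $u$ is bad with probability at most $C(\log N)^{-5}$. So, outside an event of probability $C(\log N)^{-3}$, there are at most $|A|^k/\log N$ bad words of length $k$, for every $k$ under consideration.

If $u$ is not bad, then throughout $[N,2N]$ its count lies in $[0,M^2]$ when $\mu\le M$, and in $[\mu/2,M\mu]$ when $\mu>M$. Such a word contributes a factor $C\log\log N$ in \eqref{joint}, and a bad word contributes $C\log N$. Put $e_k=|A|^k-|A|^{k_0}$, so that $e_k\ge\max(q,|A|^k/2)$. We sum over the possible sets of bad words. The probability that, outside the exceptional event, $\hat k_n=k$ for some $n\in[N,2N]$ is at most
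\[
2^{|A|^k}(C\log\log N)^{|A|^k}(C\log N)^{|A|^k/\log N}e^{Ck}(\log N)^{-\theta ce_k}\le(\log N)^{-(\theta c-o(1))e_k},
\]
uniformly in $k$. Choose $\theta<1$ with $\theta cq>1$. The sum over $k$ is at most $(\log N)^{-\theta cq+o(1)}$, which is summable over the powers of $2$.\qed

\section{Final Remarks}

Under Assumption~\ref{ass}, overestimation is caused asymptotically by a single split of a true context, however many trees are compared. This gives the exact rate for every convention on unobserved words.

For underestimation the convention matters, and we have not determined the exponent when $\rho=\infty$. It can be smaller than $E_K$. Take a first order chain on $\{0,1,2\}$ that moves to $2$ with probability $\varepsilon$ from every state. Otherwise it moves to $0$ or $1$, with odds $3:1$ from the states $0$ and $2$, and $1:3$ from the state $1$. If the letter $2$ is not observed, the root cannot be split, so $\P[U_n^1]\ge(1-\varepsilon)^{n-d}$. On the other hand $E_1=\min_\nu\sum_b\nu(b)D(\nu\|p(\cdot|b))$ stays bounded away from zero as $\varepsilon\to0$. Thus the estimator of \citet{leonardi} does not always have the optimal exponent, while for $d=o(n)$ any finite price for unobserved leaves restores it.

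We have kept $K$ fixed, so for an infinite tree our results do not replace the bound of \citet{gl} on overestimation at all contexts simultaneously. Theorem~\ref{general} does not treat $\rho<1$, nor the boundary case $f(n)=\log\log n$ when $|A|\ge3$.

\section{Appendix}

\subsection{Results from the literature}

\begin{theorem}\label{classic}
\begin{enumerate}
\item[\textup{(a)}] \textup{\citep{agrawal}} If $\hat\nu_l$ is the empirical law of $l$ independent draws from a law $\nu$ on $A$, then $\E\,e^{\theta lD(\hat\nu_l\|\nu)}\le(1-\theta)^{-q}$ for $0\le\theta<1$.
\item[\textup{(b)}] \textup{\citep{einmahl}} A random walk $S_l$ in $\mathbb R^k$ with bounded centered steps can be coupled with a Brownian motion $B$ of the same covariance so that $|S_l-B(l)|=o(l^{1/3})$ almost surely.
\item[\textup{(c)}] \textup{(Kolmogorov's test; \citealp[Section~4.12]{im})} Let $B$ be a standard Brownian motion in $\mathbb R^r$, and let $\phi$ be continuous, nondecreasing and unbounded. The probability that $|B(t)|>\sqrt t\,\phi(t)$ for arbitrarily large $t$ is $0$ or $1$ according as $\int^\infty\phi(t)^re^{-\phi(t)^2/2}\,dt/t$ is finite or infinite.
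\item[\textup{(d)}] \textup{\citep{de}} For the simple random walk, $\max_{l\le N}S_l/\sqrt{2l\log\log N}\to1$ in probability.
\end{enumerate}
\end{theorem}

\subsection{A joint inequality for empirical divergences}

Let $I_1,\dots,I_l$ be disjoint random sets of positive times with $\{t\in I_k\}\in\F_{t-1}$. Suppose that on $\{t\in I_k\}$ the law of $X_t$ given $\F_{t-1}$ is a fixed law $\nu_k$. The $k$th stack is the sequence $(X_t)_{t\in I_k}$, prolonged by independent draws from $\nu_k$ if it is finite. Define $G^k(i,j)$ and $G^k[a,b]$ as in Section~3. The times preceded by the words of a suffix-free set of sufficient words are an example, by martingale convergence.

\begin{lemma}\label{stack}
The stacks are independent i.i.d.\ sequences. For $0<\theta<1$ there is $C_\theta$, depending only on $\theta$ and $|A|$, such that for all $0<a_k\le b_k$,
\[
\E\exp\Bigl(\theta\sum_kG^k[a_k,b_k]\Bigr)\le\prod_kC_\theta\bigl(1+\log(b_k/a_k)\bigr).
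\]
\end{lemma}

\begin{proof}
The first assertion is Doob's optional skipping. Attach to each entry of the $k$th stack a positive function on $A$ with $\nu_k$-mean one, all but finitely many of these functions being identically one. Their product over the entries read up to time $t$ is a bounded martingale. So their product over all entries has mean one, which characterizes the product law.

By independence and a dyadic decomposition, it remains to bound $\E\,e^{\theta G[a,2a]}$ for one stack and $a\ge1$. Choose $\varepsilon>0$ and $\theta'$ with $\theta(1+\varepsilon)<\theta'<1$. The empirical laws $\hat\nu_j$ form a reverse martingale, so $\exp(\theta'j_0D(\hat\nu_j\|\nu))$, $j\ge j_0$, is a reverse submartingale. Doob's inequality and Theorem~\ref{classic}(a) give
\[
\P\Bigl[\max_{j_0\le j\le(1+\varepsilon)j_0}G(0,j)>t\Bigr]\le Ce^{-\theta't/(1+\varepsilon)} .
\]
Hence $\E\max_je^{\theta G(0,j)}\le C$ whenever $j$ ranges over an interval whose endpoints have bounded ratio.

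If $a<3$, then $G[a,2a]$ involves a bounded number of pairs $(i,j)$, and we are done. Otherwise let $s=\lfloor a/3\rfloor$. For each pair there is a multiple $v\le16a$ of $s$ such that $v-i$ and $j-v$ lie in $[s,2a]$. By convexity, $G(i,j)\le G(i,v)+G(v,j)$. For fixed $v$, the maxima of these two terms over $i$ and over $j$ are independent, and each satisfies the preceding bound. The number of values of $v$ is bounded, and the lemma follows.
\end{proof}

\subsection{Coupling and concentration}

Part (a) below is a form of the domination argument of \citet{bfg}. Part (b) is the usual deduction of concentration from coupling; see \citet{cckr}, and \citet{galves} for counts of words.

\begin{lemma}\label{coupling}
Suppose that the law of $X_s$ given the past is $g_s$, where $g_s\ge\alpha'>0$ and the continuity rates of all the $g_s$ are bounded by a nonincreasing summable sequence $\beta'_k$.
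\begin{enumerate}
\item[\textup{(a)}] Let a second path $X'$ be given up to time $t$, as a function of $X_{-\infty}^t$ and of randomness independent of $X$. It can be continued so that, for $s>t$, the symbol $X'_s$ is a function of $X_{-\infty}^s$ and of randomness independent of $X$, and has law $g_s(\cdot|(X')_{-\infty}^{s-1})$ given both pasts. Moreover $\{s\ge t\colon X_s\ne X'_s\}\subset t+\mathcal Z$, where $\mathcal Z$ is a random set independent of $X$, whose law depends only on $\alpha',\beta'$ and whose cardinality is geometric.
\item[\textup{(b)}] Let $F$ be a function of $l$ consecutive symbols that changes by at most $b$ when one symbol is changed. Then $\P[|F-\E F|>v]\le2e^{-cv^2/(lb^2)}$, where $c>0$ depends only on $\alpha',\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g,g'$ be the two conditional laws at time $s$, and let $\mathsf U_s$ be independent uniform variables on $[0,1]$. Set $X'_s=X_s$ unless $\mathsf U_s<1-g'(X_s)/g(X_s)$. In that case draw $X'_s$ from the normalized measure $(g'-g)^+$. Then $X'_s$ has conditional law $g'$.

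If the last $k$ symbols agree, a disagreement requires $\mathsf U_s<\gamma_k:=\min(1-\alpha',\beta'_k/\alpha')$. Consider the chain that is at $0$ at time $t$, and at time $s$ moves from $k$ to $0$ if $\mathsf U_s<\gamma_k$, and to $k+1$ otherwise. As $\gamma_k$ is nonincreasing, the current run of agreements is always at least the state of this chain. Let $t+\mathcal Z$ be its set of zeros. Its cardinality is geometric with parameter $\prod_k(1-\gamma_k)>0$. This proves (a).

For (b), reveal first the whole past up to the first argument of $F$, and then one symbol at a time. By (a), each of the $l$ martingale increments of $F$ is at most $b\,\E|\mathcal Z|$ in absolute value. Azuma's inequality gives the bound.
\end{proof}

\end{document}
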